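\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\DeclareMathOperator{\Ort}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PO}{PO}
\DeclareMathOperator{\PSO}{PSO}
\DeclareMathOperator{\Isom}{Isom}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbf H}
\newcommand{\II}{\mathrm{II}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\Lat}{\mathcal L}
\newcommand{\Nul}{\mathcal N}
\newcommand{\Prim}{\mathcal P}
\newcommand{\mass}{\mathrm{mass}}
\newcommand{\ee}{\mathbf e}
\newcommand{\bs}{\backslash}

\begin{document}

\title{Isotropic vectors of $\II_{n,1}$ and hyperbolic volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof of Emery's theorem that, for $n\equiv 1 \bmod 8$, the
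smallest orientable non-compact arithmetic hyperbolic $n$-orbifold comes from
the even unimodular Lorentzian lattice. Bruhat--Tits theory is replaced by
Poisson summation, Fatou's lemma and the classical mass formula for Euclidean
lattices. The argument also gives the covolume of the automorphism group of
this lattice without Prasad's formula.
\end{abstract}


\maketitle

\section{Introduction}

Write $\Hy^n$ for hyperbolic space of dimension $n$ and curvature $-1$. For
$n\equiv 1\bmod 8$ there is, up to isomorphism, exactly one even unimodular
lattice $\II_{n,1}$ of signature $(n,1)$ \cite[Ch.~V, \S2.2]{Serre}. Its
automorphisms act on $\Hy^n$, and they give rise to an arithmetic subgroup of
$\Isom(\Hy^n)$.

A second arithmetic group is singled out by the following result of
Belolipetsky and Emery \cite[Theorem~2]{BE}, which we state only in the
dimensions that concern us. For integers $s\ge2$ we put
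\[
  \beta(s)=\frac{(s-1)!}{(2\pi)^s}\,\zeta(s).
\]
In terms of Bernoulli numbers, $\beta(2j)=|B_{2j}|/4j$.

\setcounter{theorem}{-1}
\begin{theorem}\label{thm:BE}
Let $n=2r-1\ge 9$ with $n\equiv1\bmod 8$. The least volume of an orientable
non-compact arithmetic hyperbolic $n$-orbifold is
\begin{equation}\label{eq:min}
  2^{2-r}\,\zeta(r)\prod_{j=1}^{r-1}\beta(2j),
\end{equation}
and up to isometry only one such orbifold, $\Delta_n\bs\Hy^n$, has this volume.
\end{theorem}

Emery \cite{Emery} showed that $\Delta_n$ is the group of special automorphisms
of $\II_{n,1}$ modulo $\pm I$, and deduced the covolume of $\Ort(\II_{n,1})$.
His proof goes back into the proof of Theorem~\ref{thm:BE}. It uses the
construction of $\Delta_n$ from parahoric subgroups of a spinor group, the
description of $p$-adic lattices as points of Bruhat--Tits buildings \cite{BG},
and the results of \cite{BE}, obtained by Galois cohomology, that the
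construction gives a maximal group and does not depend on the choices made.

The purpose of this note is to prove Emery's theorem
(Theorem~\ref{thm:main}) with none of these tools. We use only the statement of
Theorem~\ref{thm:BE}, which is what defines $\Delta_n$. By that statement, an
\emph{upper bound} for the covolume is all that is needed, and Fatou's lemma
provides one. We apply it to a sum of exponentials over the isotropic vectors
of $\II_{n,1}$, whose integral and pointwise limit can both be computed by hand.

The other input is the classical Minkowski--Siegel formula for positive definite
lattices. Let $\Lat_{2k}$ be the finite set of isomorphism classes of even
unimodular Euclidean lattices of dimension $2k$, where $4\mid k$. Then
\cite[Ch.~16, Theorem~2]{CS}
\begin{equation}\label{eq:mass}
  \mass(\Lat_{2k}):=\sum_{\Lambda\in\Lat_{2k}}\frac1{|\Ort(\Lambda)|}
  =\beta(k)\prod_{j=1}^{k-1}\beta(2j).
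\end{equation}
No formula for the covolume of an indefinite group is applied to $\II_{n,1}$.
Such a formula would also do, either Siegel's, which Ratcliffe and Tschantz
\cite{RT} evaluated for the odd lattice $\I_{n,1}$, or Prasad's, which
Belolipetsky and Gan \cite{BG} applied to unimodular lattices of any signature.
Both routes require a general volume formula together with local computations
at every prime.

Finding a covolume by unfolding a sum over cusps is an old idea, due to Rankin,
Selberg and Langlands \cite{Langlands}; see also \cite{ERS} for a proof of
Siegel's formula by counting. The work closest to ours is that of Kelmer and Yu
\cite{KY}. They compute the Fourier expansion of the Eisenstein series summed
over the light cone of $\I_{n,1}$, and its residue relates the covolume to the
total volume of the cusps. Our sum is a variant of theirs. With exponential
weights we need neither meromorphic continuation nor the theorem that identifies
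the residue.

The proof occupies \S\ref{sec:main}. In \S\ref{sec:mass}, which is not needed
for it, we add a short packing argument that makes the computation of the
covolume independent of Theorem~\ref{thm:BE}.

\section{The main theorem and its proof}\label{sec:main}

From now on $n=2k+1$, where $k=r-1$ is a positive multiple of $4$, and
$L=\II_{n,1}$. The bilinear form is written $v\cdot w$, and
$Q(v)=\frac12\,v\cdot v$. We take for $\Hy^n$ one sheet of the hyperboloid
$x\cdot x=-1$ in $L\otimes\R$, and identify $\PO(L)=\Ort(L)/\{\pm I\}$ with the
group $\Gamma$ of automorphisms of $L$ that preserve this sheet. As
$\det(-I)=1$, the group $\PSO(L)=\SO(L)/\{\pm I\}$ is the orientation-preserving
subgroup of $\Gamma$. It has index two, because $\Gamma$ contains the reflection
in any vector with $Q=1$.

\begin{theorem}[Emery]\label{thm:main}
Let $n\ge9$ with $n\equiv1\bmod8$. Then $\PSO(\II_{n,1})$ and $\Delta_n$ are
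conjugate subgroups of $\Isom(\Hy^n)$.
\end{theorem}

Let $\Nul$ be the set of $w\in L$ such that $Q(w)=0$ and $x\cdot w<0$ for
$x\in\Hy^n$, and let $\Prim$ be the set of primitive vectors in $\Nul$. For
$t>0$ define two positive $\Gamma$-invariant functions on $\Hy^n$ by
\[
  P_t(x)=\sum_{z\in\Prim}e^{2\pi t\,x\cdot z},\qquad
  F_t(x)=\sum_{w\in\Nul}e^{2\pi t\,x\cdot w}=\sum_{m\ge1}P_{mt}(x).
\]

\subsection{The integral}

We recall the standard coordinates at a cusp (cf.\ \cite[Ch.~26]{CS}). Let
$z\in\Prim$. Since $L$ is unimodular, some $v\in L$ has $v\cdot z=-1$, and then
$z'=v+Q(v)z$ is isotropic with $z'\cdot z=-1$. Hence
$L=\Z z\oplus\Z z'\oplus\Lambda$, where $\Lambda=\{z,z'\}^\perp\cong z^\perp/\Z z$
is an even unimodular Euclidean lattice of dimension $2k$. Writing
$(a,c,\lambda)$ for $az+cz'+\lambda$, we have $Q(a,c,\lambda)=Q(\lambda)-ac$.
The upper half-space model of $\Hy^n$ is given by
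\begin{equation}\label{eq:coord}
  x=\frac1y\Bigl(\frac{|u|^2+y^2}2,\;1,\;u\Bigr),
  \qquad u\in\Lambda\otimes\R,\quad y>0.
\end{equation}
The volume element is $y^{-2k-1}du\,dy$, and $x\cdot z=-1/y$.

\begin{lemma}\label{lem:int}
For all $t>0$,
\[
  \int_{\Gamma\bs\Hy^n}P_t=\frac{(2k-1)!}{(2\pi t)^{2k}}\,\mass(\Lat_{2k}),
  \qquad
  \int_{\Gamma\bs\Hy^n}F_t=\frac{\beta(2k)}{t^{2k}}\,\mass(\Lat_{2k}).
\]
\end{lemma}

\begin{proof}
The map $z\mapsto\Lambda$ induces a bijection $\Gamma\bs\Prim\to\Lat_{2k}$. It is
injective by the splitting above, and surjective by the uniqueness of
$\II_{n,1}$.

The stabilizer $\Gamma_z$ contains $\Ort(\Lambda)$ and the maps
\[
  T_\mu(a,c,\lambda)=\bigl(a+\lambda\cdot\mu+cQ(\mu),\;c,\;\lambda+c\mu\bigr),
  \qquad\mu\in\Lambda.
\]
Any $\gamma\in\Gamma_z$ sends $z'$ to an isotropic vector with $c=1$, that is, to
some $T_\mu z'$, and then $T_\mu^{-1}\gamma\in\Ort(\Lambda)$. So
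$\Gamma_z=\Lambda\rtimes\Ort(\Lambda)$. In the coordinates \eqref{eq:coord} this
group fixes $y$ and acts on $u$ by $u\mapsto\sigma u+\mu$, with a fundamental
domain of volume $1/|\Ort(\Lambda)|$. The orbit of $z$ therefore contributes
\[
  \int_{\Gamma_z\bs\Hy^n}e^{2\pi t\,x\cdot z}
  =\frac1{|\Ort(\Lambda)|}\int_0^\infty e^{-2\pi t/y}\,\frac{dy}{y^{2k+1}}
  =\frac1{|\Ort(\Lambda)|}\,\frac{(2k-1)!}{(2\pi t)^{2k}}
\]
to the integral of $P_t$. Summing over the orbits gives the first formula, and
the second follows from $F_t=\sum_m P_{mt}$.
\end{proof}

\subsection{The limit}

One system of coordinates covers all of $\Hy^n$, so to evaluate $F_t$ we may use
whichever cusp we like. We choose the one whose lattice is
\[
  E=D_{2k}^+=\Bigl\{\lambda\in\Z^{2k}\cup(\Z+\tfrac12)^{2k}:\
  \textstyle\sum_i\lambda_i\in2\Z\Bigr\}.
\]
Put $\ee(s)=e^{2\pi is}$ and
$\hat f(\xi)=\int f(\lambda)\,\ee(-\lambda\cdot\xi)\,d\lambda$, and let $\varphi$
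be Euler's function. The next lemma is Poisson's formula with a congruence
condition. The evaluation of the Gauss sum in its proof combines two known
devices: summation over the cosets of an isotropic subgroup, as in the proof of
Milgram's formula \cite[Appendix~4]{MH}, and the construction of similar
sublattices by quaternions \cite{CRS}.

\begin{lemma}\label{lem:poisson}
There are numbers $\epsilon_d(\nu)$, for $d\ge1$ and $\nu\in E$, with
$|\epsilon_d(\nu)|\le1$ and $\epsilon_d(0)=1$, such that for every $c\ge1$ and
every Schwartz function $f$ on $\R^{2k}$,
\[
  \sum_{\lambda\in E,\ c\mid Q(\lambda)}f(\lambda)
  =\frac1c\sum_{d\mid c}\frac{\varphi(d)}{d^k}
   \sum_{\nu\in E}\epsilon_d(\nu)\,\hat f(\nu/d).
\]
\end{lemma}

\begin{proof}
We first show that, for $b$ prime to $d$,
\begin{equation}\label{eq:gauss}
  \sum_{\lambda\in E/dE}\ee\bigl(bQ(\lambda)/d\bigr)=d^k.
\end{equation}
View $\R^{2k}$ as a product of $k/2$ copies of the quaternions. Left
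multiplication by $\mathbf i$, $\mathbf j$ or $\mathbf k$ permutes the coordinates
and changes an even number of signs, so it preserves $E$. By the four-square
theorem, $d=\alpha\bar\alpha$ for a quaternion $\alpha$ with integer coordinates.
The lattice $K=\alpha E$ satisfies $dE\subset K\subset E$ and is isometric to
$\sqrt d\,E$. Thus $d$ divides $Q$ on $K$, the dual of $K$ is $d^{-1}K$, and
$[K:dE]=d^k$. For $\mu\in K$ we have
$Q(\lambda+\mu)\equiv Q(\lambda)+\lambda\cdot\mu\pmod d$. The character
$\mu\mapsto\ee(b\,\lambda\cdot\mu/d)$ of $K/dE$ is trivial only if $b\lambda\in K$,
that is, only if $\lambda\in K$. So every coset of $K$ contributes $0$ to
\eqref{eq:gauss}, except $K$ itself, which contributes $d^k$.

Let $b\bar b\equiv1\pmod d$. Replacing $\lambda$ by $\lambda-\bar b\nu$, we deduce
from \eqref{eq:gauss} that
\[
  \sum_{\lambda\in E/dE}\ee\bigl((bQ(\lambda)+\lambda\cdot\nu)/d\bigr)
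  =d^k\,\ee\bigl(-\bar bQ(\nu)/d\bigr)\qquad(\nu\in E).
\]
Poisson summation on each coset of $dE$, a lattice of covolume $d^{2k}$ with dual
$d^{-1}E$, now gives
\[
  \sum_{\lambda\in E}\ee\bigl(bQ(\lambda)/d\bigr)f(\lambda)
  =d^{-k}\sum_{\nu\in E}\ee\bigl(-\bar bQ(\nu)/d\bigr)\hat f(\nu/d).
\]
Finally, the condition $c\mid Q(\lambda)$ has the indicator function
\[
  \frac1c\sum_{d\mid c}\ \sum_{b\in(\Z/d\Z)^\times}\ee\bigl(bQ(\lambda)/d\bigr).
\]
The lemma follows, with $\epsilon_d(\nu)$ the average of $\ee(-\bar bQ(\nu)/d)$
over $b$.
\end{proof}

\begin{lemma}\label{lem:limit}
For every $x\in\Hy^n$,
\[
  \lim_{t\to0}t^{2k}F_t(x)=\kappa,\qquad\text{where}\quad
  \kappa=\frac{2^k\beta(k)}{\zeta(k+1)}.
\]
\end{lemma}

\begin{proof}
Write $x$ as in \eqref{eq:coord}, with $\Lambda=E$. The multiples of $z$
contribute $\sum_{m\ge1}e^{-2\pi tm/y}=O(1/t)$ to $F_t(x)$. The other elements of
$\Nul$ are the vectors $w=(Q(\lambda)/c,\,c,\,\lambda)$ with $c\ge1$ and
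$c\mid Q(\lambda)$, and for these
\[
  -x\cdot w=\frac{cy}2+\frac{|\lambda-cu|^2}{2cy}.
\]
For each $c$ we apply Lemma~\ref{lem:poisson} to the Gaussian
\[
  f(\lambda)=e^{-\pi t|\lambda-cu|^2/(cy)},\qquad
  \hat f(\xi)=\Bigl(\frac{cy}t\Bigr)^k\ee(-c\,u\cdot\xi)\,e^{-\pi cy|\xi|^2/t}.
\]
With $c=gd$, these vectors contribute in total
\begin{equation}\label{eq:expansion}
  \Bigl(\frac yt\Bigr)^k\sum_{g,d\ge1}\frac{\varphi(d)}d\,g^{k-1}
  \sum_{\nu\in E}\epsilon_d(\nu)\,\ee(-g\,u\cdot\nu)
  \exp\Bigl(-\pi gy\Bigl(td+\frac{|\nu|^2}{td}\Bigr)\Bigr).
\end{equation}
Since $s+|\nu|^2/s\ge s/2+|\nu|$ for all $s>0$, the absolute values of the terms
with $\nu\ne0$ add up to at most
\[
  \Bigl(\frac yt\Bigr)^k\ \sum_{d\ge1}e^{-\pi ytd/2}
  \sum_{g\ge1,\ \nu\ne0}g^{k-1}e^{-\pi gy|\nu|}=O(t^{-k-1}),
\]
which is $o(t^{-2k})$. The terms with $\nu=0$ add up to
\[
  \frac1{\pi^kt^{2k}}\sum_{d\ge1}\frac{\varphi(d)}{d^{k+1}}\,\psi(\pi ytd),
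  \qquad\text{where}\quad\psi(s)=s\sum_{g\ge1}(gs)^{k-1}e^{-gs}.
\]
The Riemann sum $\psi(s)$ tends to $(k-1)!$ as $s\to0$. It is continuous and tends
to $0$ as $s\to\infty$, so it is bounded. By dominated convergence,
\[
  \lim_{t\to0}t^{2k}F_t(x)
  =\frac{(k-1)!}{\pi^k}\sum_{d\ge1}\frac{\varphi(d)}{d^{k+1}}
  =\frac{(k-1)!}{\pi^k}\,\frac{\zeta(k)}{\zeta(k+1)}=\kappa.\qedhere
\]
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V$ be the volume of $\Gamma\bs\Hy^n$. By Lemmas~\ref{lem:int}
and~\ref{lem:limit}, Fatou's lemma applied to $t^{2k}F_t$ gives
\begin{equation}\label{eq:fatou}
  \kappa V\le\beta(2k)\,\mass(\Lat_{2k}).
\end{equation}
Insert \eqref{eq:mass} and cancel $\beta(k)$. The covolume of $\PSO(L)$ then
satisfies
\[
  2V\le2^{1-k}\,\zeta(k+1)\prod_{j=1}^k\beta(2j),
\]
and the right-hand side is \eqref{eq:min}, because $k=r-1$. The orbifold
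$\PSO(L)\bs\Hy^n$ is orientable and arithmetic. It is not compact, since $\PSO(L)$
contains the parabolic elements $T_\mu$, $\mu\neq0$. By Theorem~\ref{thm:BE} it is
isometric to $\Delta_n\bs\Hy^n$, which means that the two groups are conjugate in
$\Isom(\Hy^n)$.
\end{proof}

In particular $2V$ equals \eqref{eq:min}, and we recover the volume formula of
\cite{Emery}.

\begin{cor}\label{cor:vol}
For $n=2r-1\ge9$ with $n\equiv1\bmod8$, the orbifold $\PO(\II_{n,1})\bs\Hy^n$ has
volume
\[
  \zeta(r)\prod_{j=1}^{r-1}\frac{|B_{2j}|}{8j}.
\]
\end{cor}

\section{The ratio of covolume to mass}\label{sec:mass}

Emery \cite[\S4]{Emery} divided the formula of Corollary~\ref{cor:vol} by
\eqref{eq:mass} and noticed that the quotient is simple. The quotient is
$\beta(2k)/\kappa$, and it can be found without knowing either quantity. The
following proof uses neither Theorem~\ref{thm:BE} nor the value of the mass.

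\begin{prop}\label{prop:ratio}
The covolume $V$ of $\PO(\II_{n,1})$ satisfies
\[
  \frac V{\mass(\Lat_{n-1})}=\frac{\beta(2k)}\kappa
  =2^{-r}\,\frac{|B_{2r-2}|}{|B_{r-1}|}\,\zeta(r).
\]
\end{prop}

\begin{proof}
By \eqref{eq:fatou} the volume $V$ is finite, and it remains to reverse that
inequality. Fix $x\in\Hy^n$ and write each $z\in\Prim$ as $h(x+\omega)$, where
$h=-x\cdot z>0$ and $\omega$ lies in the unit sphere $S^{2k}$ of $x^\perp$. For
distinct $z_1,z_2\in\Prim$, the number
\[
  -z_1\cdot z_2=\tfrac12\,h_1h_2\,|\omega_1-\omega_2|^2
\]
is a positive integer. The vectors with $h\le T$ thus give points of $S^{2k}$ at
mutual distance at least $\sqrt2/T$, so their number $N(T)$ is $O(1+T^{2k})$.
Therefore
\[
  P_t(x)=\int_0^\infty N\Bigl(\frac s{2\pi t}\Bigr)e^{-s}\,ds=O(1+t^{-2k}),
\]
with constants that depend only on $n$.

For a fixed integer $A$, the functions $t^{2k}\sum_{m\le A}P_{mt}$ are therefore
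uniformly bounded for $t\le1$. They are at most $t^{2k}F_t$, so their pointwise
upper limit as $t\to0$ is at most $\kappa$. Since $V<\infty$, the reverse Fatou
lemma and Lemma~\ref{lem:int} give
\[
  \frac{(2k-1)!}{(2\pi)^{2k}}\,\mass(\Lat_{2k})\sum_{m\le A}m^{-2k}\le\kappa V.
\]
Letting $A\to\infty$, we obtain $\beta(2k)\,\mass(\Lat_{2k})\le\kappa V$.
\end{proof}

Proposition~\ref{prop:ratio} and \eqref{eq:mass} together prove
Corollary~\ref{cor:vol} with no appeal to \cite{BE} or to Prasad's formula. For
example, $\Lat_8$ consists of $E_8$ alone, so the covolume of $\PO(\II_{9,1})$ is
\[
  \frac{\zeta(5)}{2^5\,|\Ort(E_8)|}=\frac{\zeta(5)}{22\,295\,347\,200}.
\]

\begin{thebibliography}{99}

\bibitem{BE}
M.~Belolipetsky and V.~Emery, \emph{On volumes of arithmetic quotients of
$\PO(n,1)^\circ$, $n$ odd}, Proc. Lond. Math. Soc. (3) \textbf{105} (2012),
541--570; arXiv:1001.4670.

\bibitem{BG}
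M.~Belolipetsky and W.~T. Gan, \emph{The mass of unimodular lattices},
J. Number Theory \textbf{114} (2005), 221--237; arXiv:math/0307195.

\bibitem{CRS}
J.~H. Conway, E.~M. Rains and N.~J.~A. Sloane, \emph{On the existence of similar
sublattices}, Canad. J. Math. \textbf{51} (1999), 1300--1306; arXiv:math/0207177.

\bibitem{CS}
J.~H. Conway and N.~J.~A. Sloane, \emph{Sphere packings, lattices and groups},
3rd ed., Springer, 1999.

\bibitem{Emery}
V.~Emery, \emph{Even unimodular Lorentzian lattices and hyperbolic volume},
J. Reine Angew. Math. \textbf{690} (2014), 173--177; arXiv:1201.5261.

\bibitem{ERS}
A.~Eskin, Z.~Rudnick and P.~Sarnak, \emph{A proof of Siegel's weight formula},
Internat. Math. Res. Notices (1991), no.~5, 65--69.

\bibitem{KY}
D.~Kelmer and S.~Yu, \emph{Fourier expansion of light-cone Eisenstein series},
J. Lond. Math. Soc. (2) \textbf{108} (2023); arXiv:2209.06696.

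\bibitem{Langlands}
R.~P. Langlands, \emph{The volume of the fundamental domain for some arithmetical
subgroups of Chevalley groups}, Proc. Sympos. Pure Math., vol.~9, Amer. Math.
Soc., 1966, pp.~143--148.

\bibitem{MH}
J.~Milnor and D.~Husemoller, \emph{Symmetric bilinear forms}, Springer, 1973.

\bibitem{RT}
J.~G. Ratcliffe and S.~T. Tschantz, \emph{Volumes of integral congruence
hyperbolic manifolds}, J. Reine Angew. Math. \textbf{488} (1997), 55--78.

\bibitem{Serre}
J.-P. Serre, \emph{A course in arithmetic}, Springer, 1973.

\end{thebibliography}

\end{document}
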